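\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,stmaryrd}
\usepackage{a4wide}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\F}{\alg{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fam}{\mathcal{P}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Th}{Th}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Dichotomy for Elementary Theories of Free Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decision problem for the first-order theory of the free algebra on countably infinitely many generators is solved for all finitely generated congruence distributive varieties in a finite language. The theory is decidable if the variety is congruence permutable and the congruences of each subdirectly irreducible member form a chain. In every other case it is many-one equivalent to true arithmetic. The first alternative holds, for example, for the algebras of finite-valued G\"odel and \L ukasiewicz logics, and the second for distributive lattices and for Stone, Kleene, and De~Morgan algebras.
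\end{abstract}

\maketitle


\section{Introduction}

The free algebra on countably infinitely many generators of a variety carries a hierarchy of theories. Its equational theory is that of the variety. Its quasiequational and universal theories are given by the admissible quasi-identities and clauses~\cite[Theorem~2]{CM15}, and so, when the variety algebraizes a propositional logic, describe the admissible rules of that logic. At the top lies the full elementary theory, where quantifiers over propositional formulas may alternate arbitrarily. Asking whether this theory is decidable is the analogue of Tarski's decision problem for free groups (see~\cite{KM06}).

The question has mostly been studied one class of algebras at a time. Rybakov proved that the elementary theory of the free Heyting algebra is undecidable~\cite{Ryb85}, although its universal theory is decidable (see~\cite{Ryb97}). Ershov treated free distributive lattices, and Idziak the free algebras in varieties of pseudocomplemented distributive lattices~\cite{Idz87a} and of Hilbert algebras~\cite{Idz88}; see~\cite{Idz87b} for the early history. On the positive side, Burris and Werner proved that finitely generated discriminator varieties are decidable~\cite{BW79}. The filtered Boolean powers used there have recently been related to countable free algebras by Mayr and Ru\v{s}kuc~\cite{MR24}.

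For varieties generated by a finite algebra, the lower levels of the hierarchy are well understood. Metcalfe and R\"othlisberger gave algorithms for admissibility~\cite{MR13}. Cabrer and Metcalfe~\cite{CM15} used natural dualities to axiomatize the universal theories of free distributive lattices and free Stone, De~Morgan, and Kleene algebras. Carai and Moraschini have since done the same for the locally finite variety of pseudocomplemented distributive lattices~\cite{CaM24}. No general criterion seems to have been available, however, for the full theory to be decidable or, equivalently, recursively axiomatizable.

The purpose of this paper is to give such a criterion for every finitely generated congruence distributive variety, and hence for every finite algebra with a lattice reduct. Call such a variety \emph{arboreal} if it is congruence permutable and the congruences of each subdirectly irreducible member form a chain. We prove that \emph{the elementary theory of the countably generated free algebra is decidable if the variety is arboreal, and many-one equivalent to true arithmetic otherwise} (Theorem~\ref{t:main}). The same condition determines whether the theory of the class of finitely generated free algebras is decidable.

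The condition itself is due to Idziak, who showed that it characterizes the finitely generated congruence distributive varieties whose class of \emph{all finite} members has a decidable theory~\cite{Idz89}. This is the closest earlier result, and the tree-like structure of finite algebras used below goes back to that work. It does not imply either half of the dichotomy. For the negative half, all coding must be carried out in one prescribed algebra, and finiteness must be expressible there. For the positive half, the free algebra need not be a model of the theory of the finite algebras, as the atomless Boolean algebra already shows. Three standard tools are also used: minimal sets from tame congruence theory~\cite{HM88}, forcing in its Baire category form, and composition arguments in the tradition of Feferman and Vaught~\cite{FV59}.

Section~\ref{s:prelim} fixes notation, and Section~\ref{s:def} shows that a failure of arboreality can always be detected by formulas in the free algebras. The two halves of the dichotomy are proved in Sections~\ref{s:undec} and~\ref{s:dec}. Section~\ref{s:cases} applies the result to the case studies of~\cite{CM15} and to many-valued, intermediate, and modal logics.


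\section{Preliminaries}\label{s:prelim}

We refer to~\cite{BS81} for universal algebra and to~\cite{Hod93} for interpretations and Ehrenfeucht--Fra\"iss\'e games. \emph{True arithmetic} is the first-order theory of $(\mathbb{N},+,\cdot)$.

\subsection{Universal Algebra}

Throughout, $\V$ is a congruence distributive variety in a finite language, generated by a non-trivial algebra $\alg{A}$ with $N<\omega$ elements. Subdirectly irreducible algebras are assumed to be non-trivial. By J\'onsson's lemma, those in $\V$ belong to $\mathbb{HS}(\alg{A})$ and so have at most $N$ elements. Let $\K$ be the finite set of all trivial or subdirectly irreducible members of $\V$ with universe of the form $\{1,\dots,j\}$.

For $1\le\kappa\le\omega$, let $\F_\kappa$ be the free algebra of $\V$ on the first $\kappa$ of the generators $x_1,x_2,\dots$. Thus $\F=\F_\omega$ is the union of the chain of finite algebras $\F_1\le\F_2\le\cdots$.

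We need three facts about finite distributive lattices. (The top element does not count as meet-irreducible.)
\begin{itemize}
\item[(D1)] A meet-irreducible element above $\theta_1\wedge\dots\wedge\theta_n$ is above some $\theta_i$.
\item[(D2)] The number of meet-irreducible elements is the length of the lattice. In particular, a member of $\V$ with at most $N$ elements has fewer than $N$ meet-irreducible congruences.
\item[(D3)] Each atom is below all but exactly one of the meet-irreducible elements.
\end{itemize}

\begin{lemma}\label{l:poly}
Each subdirectly irreducible $\alg{T}\in\V$ has distinct elements $0,1$ such that:
\begin{itemize}
\item[{\rm (a)}] There are binary polynomials of $\alg{T}$ that restrict to the lattice operations on $\{0,1\}$.
\item[{\rm (b)}] The set $E$ of unary polynomials with range in $\{0,1\}$ separates the points of $T$.
\end{itemize}
\end{lemma}
\begin{proof}
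In a locally finite congruence distributive variety, every prime quotient of a finite algebra has Boolean or lattice type and two-element minimal sets~\cite[Theorem~8.6]{HM88}. A minimal set for the monolith of $\alg{T}$ is therefore a set $\{0,1\}$ that satisfies (a), lies in one class of the monolith, and is the range of an idempotent polynomial $e$. If $s\ne s'$, then $(0,1)$ belongs to the congruence generated by $(s,s')$. So $0$ is connected to $1$ by a sequence of pairs $\{p(s),p(s')\}$, with $p$ a unary polynomial. For one of these pairs, $e(p(s))\ne e(p(s'))$.
\end{proof}

Fix such a choice for each $\alg{T}$, and let $s\sqsubseteq s'$ iff $p(s)\le p(s')$ for all $p\in E$. By (b), this is a partial order. Upsets and antichains in $T^n$ refer to the corresponding product order.

\subsection{Spaces of Valuations}

For finite $\alg{T}\in\V$, we identify the homomorphisms $\F_\kappa\to\alg{T}$ with the points $\xi$ of the product space $T^\kappa$, and write $a(\xi)$ for the value of $a\in F_\kappa$ at $\xi$. In natural duality theory, such spaces underlie the duals of free algebras~\cite{CD98}, but no duality is assumed here. For $\bar a\in F_\kappa^\ell$ and $P\subseteq T^\ell$, let
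\[
\val{\bar a\in P}=\{\xi\in T^\kappa\mid \bar a(\xi)\in P\}.
\]
We call this an \emph{$\ell$-set} with \emph{code} $(\bar a,P)$, and use variants such as $\val{\bar a=\bar s}$. It is a clopen set, and depends only on the first $n$ coordinates if $\bar a$ lies in $\F_n$. Every $\ell$-set is an $(\ell+1)$-set. The code is \emph{anchored} if each tuple in $P$ generates $\alg{T}$.

For finite $n\le\kappa$, the \emph{cylinder} $[w]$ of a word $w\in T^n$ is the set of points beginning with $w$. For $Y\subseteq T^n$, let $[Y]=\bigcup_{w\in Y}[w]$. The point of the next lemma is that the length of the code does not depend on $n$.

\begin{lemma}\label{l:antichain}
Let $\alg{T}\in\V$ be subdirectly irreducible, let $\bar s\in T^r$ generate $\alg{T}$, and let $Y\subseteq T^n$ be an antichain of words beginning with $\bar s$. Then there is $\bar c\in F_n^{r+2}$ such that $[Y]=\val{\bar c=(\bar s,1,0)}$ in $T^\kappa$ for every $\kappa\ge n$.
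\end{lemma}
\begin{proof}
The characteristic function of an upset $U\subseteq T^n$ is the polynomial
\[
\bigvee_{w\in U}\ \bigwedge\{p(x_i)\mid 1\le i\le n,\ p\in E,\ p(w(i))=1\}.
\]
Replacing its constants by terms in $x_1,\dots,x_r$, we obtain $\chi_U\in F_n$ that agrees with this function on the words beginning with $\bar s$. Since $Y$ is an antichain, ${\uparrow}Y\setminus Y$ is an upset. Take $\bar c=(x_1,\dots,x_r,\chi_{{\uparrow}Y},\chi_{{\uparrow}Y\setminus Y})$.
\end{proof}


\section{Definability}\label{s:def}

To reason about coded sets inside a free algebra, we need formulas expressing that they are non-empty. The difficulty is that a homomorphism from the subalgebra generated by $\bar a$ need not extend to the free algebra. In this section we overcome it for a set of algebras large enough to witness any failure of arboreality.

\subsection{Arboreal Algebras}

Call a finite $\alg{B}\in\V$ \emph{arboreal} if its congruences permute and the congruences of each of its subdirectly irreducible quotients form a chain. As permutability of $\V$ can be tested in $\F_3$, the variety is arboreal iff all its finite members are.

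The \emph{nodes} of an arboreal algebra $\alg{B}$ are its meet-irreducible congruences together with the total congruence. They form a tree of depth less than $N$, whose root is the total congruence. The parent of any other node $\theta$ is its unique cover $\theta^*$ in $\Con\alg{B}$. A \emph{rooted subtree} is a non-empty set of nodes closed under taking parents.

A \emph{coordinatization} of $\alg{B}$ is a choice, for each node $\theta$, of a surjective homomorphism $h_\theta\colon\alg{B}\to\alg{T}_\theta\in\K$ with kernel $\theta$. It determines surjections $p_\theta\colon\alg{T}_\theta\to\alg{T}_{\theta^*}$ with $p_\theta h_\theta=h_{\theta^*}$. A \emph{section} over a set $\tau$ of nodes is a family of elements $s_\theta\in T_\theta$ ($\theta\in\tau$) such that $p_\theta(s_\theta)=s_{\theta^*}$ whenever $\theta,\theta^*\in\tau$. The sections over $\tau$ form an algebra $\Gamma(\tau)$.

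\begin{lemma}\label{l:tree}
For each rooted subtree $\tau$, the homomorphism $b\mapsto(h_\theta(b))_{\theta\in\tau}$ maps $\alg{B}$ onto $\Gamma(\tau)$. For the whole tree it is an isomorphism.
\end{lemma}
\begin{proof}
If congruences are distributive and permute, then a finite system $x\equiv b_\theta\pmod\theta$ is solvable provided that $b_\theta\equiv b_\eta\pmod{\theta\vee\eta}$ for all $\theta,\eta$. This is the Chinese remainder theorem (see~\cite{KP01}). Here $\theta\vee\eta$ is the closest common ancestor of $\theta$ and $\eta$, so every section over $\tau$ gives a solvable system. The last claim holds because the meet of all nodes is the identity relation.
\end{proof}

\subsection{Obstructions}

A set $\D\subseteq\K$ of subdirectly irreducible algebras is \emph{obstructed} if at least one of the following holds:
\begin{itemize}
\item[(O1)] Some member of $\D$ has two incomparable congruences.
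\item[(O2)] There is a subdirect product $\alg{R}\le\alg{T}_1\times\dots\times\alg{T}_d$ of (not necessarily distinct) members of $\D$, with $d\ge2$, such that for some $a,a'\in T_1$, $b,b'\in T_2$, and $\bar e=(e_3,\dots,e_d)$,
\[
(a,b,\bar e),\ (a',b,\bar e),\ (a,b',\bar e)\in R\qquad\text{and}\qquad(a',b',\bar e)\notin R.
\]
\end{itemize}

\begin{lemma}\label{l:unobstructed}
Suppose that $\D$ is not obstructed, and let $L=N^N$.
\begin{itemize}
\item[{\rm (a)}] Every finite subdirect product of members of $\D$ is arboreal.
\item[{\rm (b)}] For every finite $\alg{B}\in\V$, there is $\bar y\in B^L$ such that, for every surjective homomorphism $g\colon\alg{B}\to\alg{T}\in\D$, the tuple $g(\bar y)$ lists all elements of $T$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\alg{B}$ be such a product. By (D1), each subdirectly irreducible quotient of $\alg{B}$ is an image of a member of $\D$, so its congruences form a chain.

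Suppose that $\alpha,\beta\in\Con\alg{B}$ do not permute, and choose them with the interval $[\alpha\wedge\beta,\alpha\vee\beta]$ of least length. If $\alpha\wedge\beta<\alpha'<\alpha$, then $\alpha\wedge(\alpha'\vee\beta)=\alpha'$. By minimality, $\alpha'$ permutes with $\beta$, and $\alpha$ permutes with $\alpha'\vee\beta$. But then $\alpha\vee\beta=\alpha\circ\alpha'\circ\beta=\alpha\circ\beta$, a contradiction. So, by symmetry, $\alpha$ and $\beta$ may be regarded as distinct atoms of $\Con\alg{C}$, where $\alg{C}=\alg{B}/(\alpha\wedge\beta)$.

By (D3), the meet-irreducible congruences of $\alg{C}$ can be listed as $\theta_1,\dots,\theta_d$ so that $\alpha=\bigwedge_{j\ne1}\theta_j$ and $\beta=\bigwedge_{j\ne2}\theta_j$. As $\alpha$ and $\beta$ do not permute, the image of $\alg{C}$ in $\prod_j\alg{C}/\theta_j$ has the pattern displayed in (O2). Choose surjections $\alg{T}_j\to\alg{C}/\theta_j$ with $\alg{T}_j\in\D$. The preimage of $\alg{C}$ in $\prod_j\alg{T}_j$ is subdirect and has the same pattern, a contradiction.

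(b) We may assume that some such $g$ exists. After factoring out the meet of their kernels, we may also assume, by (a), that $\alg{B}$ is arboreal. Fix a coordinatization. Starting from the root, choose $L$ sections so that, at each node $\theta$ of depth $j$, every element of $T_\theta$ is the value of at least $N^{N-j}$ of them. This is possible because each $p_\theta$ is onto and has fibres of size at most $N$. Now apply Lemma~\ref{l:tree}.
\end{proof}

\begin{proposition}\label{p:definable}
If $\V$ is not arboreal, then there is an obstructed set $\D$ with the following property. For each $\alg{S}\in\D$ and each tuple $\bar s$ generating $\alg{S}$, there is a formula $\varepsilon(\bar v)$ such that, for all $\kappa$ and all $\bar a$ in $\F_\kappa$,
\[
\F_\kappa\models\varepsilon(\bar a)\qquad\text{iff}\qquad\val{\bar a=\bar s}\ne\emptyset\ \text{ in }S^\kappa.
\]
\end{proposition}
\begin{proof}
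For $k\ge2$, let $\D_k$ consist of the members of $\K$ with at least $k$ elements. Then $\D_2$ is obstructed by Lemma~\ref{l:unobstructed}(a), and $\D_{N+1}$ is empty. Let $\D=\D_k$, where $k$ is greatest such that $\D_k$ is obstructed. Let $\varepsilon(\bar v)$ say:
\begin{quote}
for every $L$-tuple $\bar y$, the assignment $\bar v\mapsto\bar s$ extends to a homomorphism into $\alg{S}$ from the subalgebra generated by $\bar v,\bar y$.
\end{quote}
This is a universal formula: up to equivalence in $\V$ there are finitely many terms in $\bar v,\bar y$, and the existence of the homomorphism depends only on which of them take equal values. Clearly $\val{\bar a=\bar s}\ne\emptyset$ implies $\F_\kappa\models\varepsilon(\bar a)$.

Conversely, suppose that $\F_\kappa\models\varepsilon(\bar a)$, and choose a finite $n\le\kappa$ with $\bar a$ in $\F_n$. Apply Lemma~\ref{l:unobstructed}(b) to $\F_n$ and $\D_{k+1}$ to obtain $\bar y$. Let $\alg{C}\le\F_n$ be generated by $\bar a,\bar y$, and let $h\colon\alg{C}\to\alg{S}$ be a homomorphism with $h(\bar a)=\bar s$. It is onto, so its kernel is meet-irreducible.

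The surjections $g\colon\F_n\to\alg{T}\in\K$ separate the points of $C$. By (D1), one of them satisfies $\ker(g|_C)\subseteq\ker h$. Thus $h=h'g|_C$ for some surjection $h'\colon g[\alg{C}]\to\alg{S}$. If $|T|>k$, then $g[C]=T$ by the choice of $\bar y$. Otherwise $|T|\le k\le|S|\le|g[C]|$, and again $g[C]=T$. Hence $h'g$ is defined on all of $\F_n$. It sends $\bar a$ to $\bar s$, and extends to $\F_\kappa$ by freeness.
\end{proof}

Two consequences will be used without further comment. Let $\alg{T}\in\D$. First, a Boolean combination of coded subsets of $T^\kappa$ is coded by the concatenated tuple, and its intersection with a set having an anchored code again has an anchored code. So emptiness of such an intersection is a first-order property of the coding tuples, uniformly in $\kappa$.

Second, for $\kappa=\omega$ no anchoring is needed. Let $\bar s$ enumerate $T$. Then $\val{\bar a\in P}$ is non-empty iff it meets $\val{\bar y=\bar s}$ for some $\bar y$, since $\bar y$ may be taken to consist of distinct generators not occurring in $\bar a$.


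\section{Undecidable Theories}\label{s:undec}

In this section, $\V$ is not arboreal and $\D$ is given by Proposition~\ref{p:definable}. We first define arbitrarily large families of disjoint cylinders by a single formula. We then prove the following:
\begin{itemize}
\item The theory of the finitely generated free algebras is undecidable (Theorem~\ref{t:finiterank}).
\item $\Th(\F)$ is many-one equivalent to true arithmetic (Theorem~\ref{t:arithmetic}).
\end{itemize}

\subsection{Families of Cylinders}

Given $\alg{T}$ and $\delta\in\Con\alg{T}$, let $\pi$ denote coordinatewise reduction modulo $\delta$. For $V\subseteq T^\kappa$ and $z\in(T/\delta)^\kappa$, let $V_z=V\cap\pi^{-1}(z)$. Given also $P\subseteq T^\ell$ and a formula $\varphi(\bar v,\bar u)$, each tuple of parameters $\bar c$ in $\F_\kappa$ determines a family
\[
\Fam(\bar c)=\{\val{\bar a\in P}\mid\F_\kappa\models\varphi(\bar a,\bar c)\}.
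\]

\begin{lemma}\label{l:families}
There exist $\alg{T}\in\D$, $\delta\in\Con\alg{T}$, integers $r,\ell$, a set $P\subseteq T^\ell$ of tuples generating $\alg{T}$, and a formula $\varphi$ with the following property. For every $m\ge1$, putting $n=r+2m$, there are distinct words $w_1,\dots,w_m\in T^n$ and parameters $\bar c$ in $\F_n$ such that:
\begin{itemize}
\item[{\rm (a)}] The $w_i$ form an antichain, begin with the same $r$-tuple, and have the same image under $\pi$. This $r$-tuple generates $\alg{T}$ and does not depend on $m$.
\item[{\rm (b)}] For every $\kappa\ge n$, the family $\Fam(\bar c)$ contains each $[w_i]$, and each of its members is a union of sets of the form $[w_i]_z$.
\end{itemize}
\end{lemma}
\begin{proof}
Observe first that, for $s\ne s'$, the words of length $m$ having $s'$ in one position and $s$ elsewhere form an antichain: comparability of two of them would give $s\sqsubseteq s'\sqsubseteq s$.

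\emph{Case} (O1). Let $\alpha,\beta$ be incomparable congruences of $\alg{T}\in\D$ and let $\delta=\alpha\vee\beta$. Choose $(a,a')\in\delta\setminus\alpha$ and $(b,b')\in\delta\setminus\beta$, and let $\bar s\in T^r$ enumerate $T$. Define
\[
w_i=\bar s\ \ (a\cdots a\,a'\,a\cdots a)\ \ (b\cdots b\,b'\,b\cdots b),
\]
where each bracketed block has length $m$ and its exceptional entry in position $i$. Then (a) holds. Let $\bar c$ be the tuple coding $W=[w_1]\cup\dots\cup[w_m]$ given by Lemma~\ref{l:antichain}. We take $\Fam(\bar c)$ to consist of the sets $V$ such that, for some $f,g\in F_\kappa$,
\[
V=W\cap\val{f\in a'/\alpha}=W\cap\val{g\in b'/\beta}.
\]
These sets have anchored codes $((\bar c,f),P)$ with $P$ fixed. By Proposition~\ref{p:definable}, the family is defined by a formula $\varphi$ independent of $m$ and $\kappa$.

Taking $f=x_{r+i}$ and $g=x_{r+m+i}$ gives $V=[w_i]$. For arbitrary $V\in\Fam(\bar c)$, two points of $W$ that are coordinatewise $\alpha$-related, or coordinatewise $\beta$-related, are either both in $V$ or both outside it. Now $\delta$ is a relational product $\alpha\circ\beta\circ\alpha\circ\cdots$ of finite length. So any two points of $[w_i]_z$ are joined by finitely many such moves within $[w_i]$, and (b) follows.

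\emph{Case} (O2). Note that $a\ne a'$ and $b\ne b'$. Let $\alg{T}=\alg{T}_1$, and write $s\sim s'$ if there is $\bar t$ with $(s,\bar t),(s',\bar t)\in R$. This relation is reflexive, symmetric, and compatible, so its transitive closure $\delta$ is a congruence. Also $a\sim a'$.

Let $\rho_1,\dots,\rho_r$ enumerate $R$, and put $\rho=(a,b',\bar e)$ and $\rho'=(a',b,\bar e)$. Consider the words over $R$
\[
\hat w_i=\rho_1\cdots\rho_r\ \ (\rho\cdots\rho\,\rho'\,\rho\cdots\rho)\ \ (\rho'\cdots\rho'\,\rho\,\rho'\cdots\rho'),
\]
with the same convention on blocks. Let $w_i^j\in T_j^n$ be the $j$th projection of $\hat w_i$, and let $w_i=w_i^1$. Then (a) holds. Lemma~\ref{l:antichain} applies to each $W_j=\bigcup_i[w_i^j]\subseteq T_j^\kappa$, which for $j\ge3$ is a single cylinder. Let $\bar c$ be the concatenation of the resulting tuples. We take $\Fam(\bar c)$ to consist of the sets $W_1\cap\val{f=a'}$ such that, for some $g$, the pair $(f,g)$ takes values only in
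\[
\{(a',a),(a,a')\}\ \text{ on }W_1,\qquad
\{(b,b'),(b',b)\}\ \text{ on }W_2,\qquad
\{(e_j,e_j)\}\ \text{ on }W_j\ \ (j\ge3).
\]
Again, $P$ and $\varphi$ can be chosen independently of $m$ and $\kappa$, and $f=x_{r+i}$, $g=x_{r+m+i}$ give $[w_i]$.

Now let $f,g$ satisfy these conditions, and let $\xi,\xi'\in[w_i]$ be coordinatewise $\sim$-related. There are $\eta_j\in[w_i^j]$ such that $(\xi,\eta_2,\dots,\eta_d)$ and $(\xi',\eta_2,\dots,\eta_d)$ lie coordinatewise in $R$: use $\hat w_i$ in the first $n$ coordinates and the definition of $\sim$ in the others. Since terms preserve $R$ and $(a',b',\bar e)\notin R$,
\[
f(\xi)=a'\ \Rightarrow\ f(\eta_2)\ne b'\ \Rightarrow\ g(\eta_2)=b'\ \Rightarrow\ g(\xi')\ne a'\ \Rightarrow\ f(\xi')=a'.
\]
As $\delta$ is a finite relational power of $\sim$, any two points of $[w_i]_z$ are joined by finitely many such moves within $[w_i]$. So (b) follows.
\end{proof}

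Fix the data of this lemma for the rest of the section. A permutation $\sigma$ of the coordinates acts on $\F_\kappa$ as an automorphism, and on $T^\kappa$ so that $\sigma\val{\bar a\in P}=\val{\sigma\bar a\in P}$. Hence $\sigma\Fam(\bar c)=\Fam(\sigma\bar c)$. In particular, the family of the lemma may be moved to any block $I$ of $r+2m$ consecutive coordinates. We call the result the \emph{standard family of size $m$ on $I$}.

\begin{theorem}\label{t:finiterank}
If $\V$ is not arboreal, then the theory of $\{\F_n\mid1\le n<\omega\}$ is hereditarily undecidable.
\end{theorem}
\begin{proof}
Given $m,m'\ge1$, let $n=(r+2m)+(r+2m')$. Place standard families of sizes $m$ and $m'$, with words $w_i$ and $w'_j$, on the two consecutive blocks. The set $Y$ of all concatenations $w_iw'_j$ is an antichain of $T^n$ contained in one fibre of $\pi$. By Lemma~\ref{l:families}(b), the minimal non-empty intersections of $Y$ with members of the first family are the rows $\{w_iw'_j\mid j\le m'\}$. The second family similarly gives the columns.

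By Lemma~\ref{l:antichain}, $Y$ and each $G\subseteq Y$ have anchored codes of length $r+2$. Declare a row and a column adjacent if their intersection meets $G$. This interprets every finite bipartite graph with two named non-empty parts in some $\F_n$, by fixed formulas with parameters. The theory of these graphs is hereditarily undecidable, and this property transfers along such interpretations (see~\cite{Nie96}).
\end{proof}

\subsection{Arithmetic in Generic Fibres}

From now on $\kappa=\omega$. Let $Z=(T/\delta)^\omega$, which may be a single point. Call $z\in Z$ \emph{generic} if every finite word over $T/\delta$ occurs infinitely often as a block of $z$. The generic points form a comeagre set.

For \emph{arbitrary} parameters $\bar c$, let $\At(\bar c,z)$ be the set of minimal non-empty members of $\{V_z\mid V\in\Fam(\bar c)\}$. Call $\bar c$ \emph{regular at $z$} if $\At(\bar c,z)$ is non-empty and its members are pairwise disjoint. The symmetry of the free algebra turns this disjointness condition into a guarantee of finiteness.

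\begin{lemma}\label{l:finite}
If $z$ is generic and $\bar c$ is regular at $z$, then $\At(\bar c,z)$ is finite.
\end{lemma}
\begin{proof}
Let $\bar c$ lie in $\F_n$. Suppose that $V,V'\in\Fam(\bar c)$, that $V_z,V'_z\in\At(\bar c,z)$, and that $\xi\in V_z$ and $\xi'\in V'_z$ agree in the first $n$ coordinates. We show that $V_z=V'_z$, which gives $|\At(\bar c,z)|\le|T|^n$.

Choose $n'>n$ such that $V$ and $V'$ depend only on the first $n'$ coordinates, and let $I=\{n+1,\dots,n'\}$. By genericity, there is a block $J$ beyond $n'$ on which $z$ reads the same word as on $I$. Let $\sigma$ interchange $I$ and $J$, preserving the order within the blocks. It fixes $\bar c$ and $z$, so it permutes $\At(\bar c,z)$.

Overwrite the block $J$ of $\xi'$ with the word $\xi|_I$. The resulting point $\xi''$ lies in $V'_z$. Also $\sigma\xi''$ agrees with $\xi$ in the first $n'$ coordinates, so $\xi''\in\sigma V_z$. By regularity, $V'_z=\sigma V_z$. The same argument with $V,\xi$ in place of $V',\xi'$ gives $V_z=\sigma V_z$.
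\end{proof}

We next compare different families. A set $G\subseteq T^\omega$ is said to \emph{represent} the relation
\[
\{(U,V)\in\At(\bar d,z)\times\At(\bar c,z)\mid U\cap V\cap G\ne\emptyset\}.
\]
Let $\ell'=r+2+|E|\ell$, with $E$ as in Lemma~\ref{l:poly}.

\begin{lemma}\label{l:functions}
Let $z$ be generic, let $\bar c_1,\bar c_2,\bar c_3$ be regular at $z$, and let $m\ge1$. Then there is $\bar d$ regular at $z$ such that $|\At(\bar d,z)|=m$ and every function $\At(\bar d,z)\to\At(\bar c_j,z)$, for $j=1,2,3$, is represented by an $\ell'$-set.
\end{lemma}
\begin{proof}
Write each member of each $\At(\bar c_j,z)$ as $V_z$ for a chosen $V\in\Fam(\bar c_j)$. By Lemma~\ref{l:finite}, all the chosen sets have codes in some $\F_{n_0}$. Let $w_1,\dots,w_m$ be as in Lemma~\ref{l:families}, and choose a block $I$ beyond $n_0$ on which $z$ reads $\pi(w_1)$. Let $\bar d$ define the standard family of size $m$ on $I$, and let $U_i$ be the set of points reading $w_i$ on $I$. By Lemma~\ref{l:families}(b), $\At(\bar d,z)$ consists of the $m$ disjoint sets $(U_i)_z$.

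Consider a function $(U_i)_z\mapsto(V_i)_z$ into $\At(\bar c_j,z)$, where the $V_i=\val{\bar a_i\in P}$ are among the chosen sets. Each $(U_i\cap V_i)_z$ is non-empty, as we may overwrite the block $I$ of a point of $(V_i)_z$ with $w_i$. By disjointness, the function is therefore represented by $G=\bigcup_i(U_i\cap V_i)$.

It remains to bound the length of a code for $G$. Let $\chi_i$ be the element $\chi_{{\uparrow}w_i}$ from the proof of Lemma~\ref{l:antichain}, moved to $I$. As the $w_i$ form an antichain, $\chi_i$ is $1$ on $U_i$ and $0$ on each other $U_{i'}$. Write $\bar a_i=(a_{i1},\dots,a_{i\ell})$, and for $p\in E$ and $1\le k\le\ell$, let
\[
f_{p,k}=\bigvee_{i=1}^m\bigl(\chi_i\wedge p(a_{ik})\bigr)\in F,
\]
where the constants in $p,\wedge,\vee$ are replaced by terms in the first $r$ generators indexed by $I$. For $\xi\in U_i$ we have $f_{p,k}(\xi)=p(a_{ik}(\xi))$. The map $\bar s\mapsto(p(s_k))_{p,k}$ is one-to-one on $T^\ell$. So, if $P'$ is the image of $P$ under this map,
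\[
G=(U_1\cup\dots\cup U_m)\cap\val{\bar f\in P'}.
\]
By Lemma~\ref{l:antichain}, this is an $\ell'$-set.
\end{proof}

For $z\in Z$, let $\alg{M}_z$ be the structure with universe $F$ and the following basic relations: the relation defined by $\varphi$ in $\F$, and, for each $k$ and $Q\subseteq T^k$, the relation $\{\bar a\in F^k\mid\val{\bar a\in Q}_z=\emptyset\}$.

\begin{lemma}\label{l:fibre}
There is a computable map $\psi\mapsto\psi^\sharp$ on sentences such that, for every generic $z$, we have $(\mathbb{N},+,\cdot)\models\psi$ iff $\alg{M}_z\models\psi^\sharp$.
\end{lemma}
\begin{proof}
Inclusions between Boolean combinations of sets $\val{\bar a\in Q}_z$ are basic relations of $\alg{M}_z$. Quantification over $\ell'$-sets amounts to quantification over $F^{\ell'}$ together with a finite choice of $Q$. So membership in $\At(\bar c,z)$, regularity, and the relations represented by $\ell'$-sets are definable in $\alg{M}_z$, by formulas independent of $z$.

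Let $z$ be generic. By Lemmas~\ref{l:families} and~\ref{l:finite}, $\bar c\mapsto|\At(\bar c,z)|$ maps the regular tuples onto the positive integers. Let $\bar c_1,\bar c_2,\bar c_3$ have images $m_1,m_2,m_3$. Then $m_1m_2\le m_3$ iff there are a regular $\bar d$ and $\ell'$-sets representing functions $f_j\colon\At(\bar d,z)\to\At(\bar c_j,z)$ such that $(f_1,f_2)$ is onto $\At(\bar c_1,z)\times\At(\bar c_2,z)$ and $f_3$ is one-to-one. Indeed, this condition is sufficient by counting, and necessary by Lemma~\ref{l:functions} with $m=m_1m_2$.

Hence fixed formulas interpret in $\alg{M}_z$ the positive integers with the relation $ij\le k$. This relation defines $1$ (by $ii\le i$), and then the order, equality, successor, and multiplication. Addition is defined by Julia Robinson's observation~\cite{Rob49} that $i+j=k$ iff $(ik+1)(jk+1)=k^2(ij+1)+1$.
\end{proof}

\subsection{Arithmetic in the Free Algebra}

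The points of $Z$ need not be definable in $\F$. It suffices, however, to express that a formula holds in $\alg{M}_z$ for almost all $z$ in a neighbourhood.

Let $\ell_0=N(N+2)$, and call the non-empty $\ell_0$-sets in $Z$ \emph{conditions}. Every non-empty open subset of $Z$ contains a condition. Indeed, it contains a cylinder $[y]$ such that $y$ ends with an enumeration of $T/\delta$. For each meet-irreducible congruence $\theta$ of $\alg{T}/\delta$, the set of points beginning with $y$ modulo $\theta$ is an $(N+2)$-set, by Lemma~\ref{l:antichain} applied to $(\alg{T}/\delta)/\theta$ after a permutation of coordinates. By (D2), $[y]$ is the intersection of fewer than $N$ such sets.

If $D$ is an $\ell_0$-set in $Z$, then $\pi^{-1}(D)$ is coded by the same tuple. So non-emptiness of, and inclusion between, such sets are first-order properties of their codes in $\F$.

\begin{theorem}\label{t:arithmetic}
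If $\V$ is not arboreal, then $\Th(\F)$ is many-one equivalent to true arithmetic.
\end{theorem}
\begin{proof}
Equality of terms in $\F$ can be tested in $\alg{A}$. So $\F$ is a computable structure, and its theory reduces to true arithmetic.

Conversely, for a condition $D$, a formula $\chi$ of the language of $\alg{M}_z$, and $\bar a$ in $F$, write $D\Vdash\chi(\bar a)$ if $\alg{M}_z\models\chi(\bar a)$ for comeagre many $z\in D$. We claim:
\begin{itemize}
\item If $\chi$ is an equality or the basic relation $\varphi$, then $D\Vdash\chi(\bar a)$ iff $\F\models\chi(\bar a)$.
\item If $\chi$ is the basic relation given by $Q$, then $D\Vdash\chi(\bar a)$ iff $\pi^{-1}(D)\cap\val{\bar a\in Q}=\emptyset$.
\item $D\Vdash(\chi\wedge\chi')(\bar a)$ iff $D\Vdash\chi(\bar a)$ and $D\Vdash\chi'(\bar a)$.
\item $D\Vdash\forall y\,\chi(\bar a,y)$ iff $D\Vdash\chi(\bar a,b)$ for all $b\in F$.
\item $D\Vdash\neg\chi(\bar a)$ iff there is no condition $D'\subseteq D$ with $D'\Vdash\chi(\bar a)$.
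\end{itemize}
The first two clauses hold because non-empty open subsets of $Z$ are not meagre and $\pi$ is an open map. The next two hold because $F$ is countable and countable intersections of comeagre sets are comeagre. For the last, note that $\{z\mid\alg{M}_z\models\chi(\bar a)\}$ is Borel, by induction on $\chi$, and so has the Baire property. It is therefore non-meagre in $D$ iff it is comeagre in some non-empty open subset of $D$, which may be taken to be a condition.

These clauses effectively translate $D\Vdash\chi(\bar a)$ into a first-order statement in $\F$ about $\bar a$ and a code of $D$. By Lemma~\ref{l:fibre}, an arithmetical sentence $\psi$ is true iff $D\Vdash\psi^\sharp$ for some condition $D$. This is expressed by a sentence about $\F$, without parameters, computable from $\psi$.
\end{proof}


\section{Decidable Theories}\label{s:dec}

Suppose now that $\V$ is arboreal. We attach finite invariants to tuples in finite algebras, and show that they control both the addition of a free generator and the choice of a further element. Together, these facts bound the number of generators needed to witness an existential quantifier in $\F$.

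\subsection{Profiles}

A \emph{step} is a surjective homomorphism $p\colon\alg{T}'\to\alg{T}$ between members of $\K$ such that $\alg{T}'$ is non-trivial and $\ker p$ is its monolith. The \emph{truncation at $t$} of a number $j$ is $\min(j,t)$. Note that the truncation of a sum is determined by the truncations of its terms.

Let $k\ge0$ and $t\ge1$, let $\alg{B}\in\V$ be finite, and let $\bar a\in B^k$. The \emph{$t$-type} of a homomorphism $h\colon\alg{B}\to\alg{T}\in\K$, not necessarily onto, is defined by recursion on $N-|T|$. It consists of:
\begin{itemize}
\item the algebra $\alg{T}$, the image $h[B]$, and the tuple $h(\bar a)$;
\item for each step $p\colon\alg{T}'\to\alg{T}$ and each $t$-type $\sigma$ with algebra $\alg{T}'$, the number, truncated at $t$, of homomorphisms $g\colon\alg{B}\to\alg{T}'$ of $t$-type $\sigma$ such that $pg=h$.
\end{itemize}
We call such a $g$ a \emph{lift} of $h$ along $p$. The \emph{$t$-profile} of $(\alg{B},\bar a)$ is the $t$-type of the homomorphism onto the trivial algebra. The number of $t$-profiles has a computable bound $\nu(k,t)$.

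\begin{lemma}\label{l:generator}\mbox{}
\begin{itemize}
\item[{\rm (a)}] The $t$-profile of $(\alg{B},\bar a)$ determines its $t'$-profile for $t'\le t$, and the equations satisfied by $\bar a$.
\item[{\rm (b)}] For all $k,t$, there is a function $\Phi$ that maps the $t$-profile of $(\F_n,\bar a)$ to the $t$-profile of $(\F_{n+1},\bar a)$, for all $n$ and $\bar a\in F_n^k$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The first claim follows by summing truncated counts. For the second, every surjection $h\colon\alg{B}\to\alg{T}\in\K$ is reached from the trivial one by successive lifts. So the profile records all the pairs $(\alg{T},h(\bar a))$, and these surjections separate points.

(b) Homomorphisms $\F_{n+1}\to\alg{T}$ correspond to pairs $(h,s)$ with $h\colon\F_n\to\alg{T}$ and $s\in T$. We show by induction on $N-|T|$ that the type of $(h,s)$ is a function of $s$ and the type of $h$. Its image is generated by $h[F_n]\cup\{s\}$, and its value at $\bar a$ is $h(\bar a)$. Its lifts along $p$ are the pairs $(g,s')$ with $pg=h$ and $p(s')=s$. By induction, the number of these with a given type is a sum, over a fixed set of pairs $(\sigma,s')$, of the numbers of lifts of $h$ along $p$ of type $\sigma$. Its truncation is therefore determined by the type of $h$.
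\end{proof}

\subsection{Shapes}

To choose further elements, we pass to the trees of Section~\ref{s:def}. Fix a coordinatization of $\alg{B}$. The \emph{$t$-shape} of a node $\theta$ with respect to $\bar a$ consists, recursively, of $\alg{T}_\theta$, the tuple $h_\theta(\bar a)$, and, for each step $p$ and $t$-shape $\sigma$, the number, truncated at $t$, of children $\eta$ of $\theta$ with $p_\eta=p$ and $t$-shape $\sigma$. The \emph{$t$-shape of $(\alg{B},\bar a)$} is that of the root. Again, the number of shapes has a computable bound.

\begin{lemma}\label{l:toshape}
If $(\alg{B},\bar a)$ and $(\alg{B}',\bar a')$ have the same $(N!\,t)$-profile, then they have the same $t$-shape for suitable coordinatizations.
\end{lemma}
\begin{proof}
In this proof, ``type'' means $(N!\,t)$-type. If $i$ is an isomorphism between members of $\K$, then the type of $ig$ is determined by $i$ and the type $\sigma$ of $g$, since the lifts of $ig$ along $p$ are the lifts of $g$ along $i^{-1}p$. Denote it by $i\sigma$. Consider pairs $(p,\sigma)$ consisting of a step and the type of a surjection onto its domain. Declare $(p,\sigma)$ equivalent to each $(pi^{-1},i\sigma)$, and fix a representative of each equivalence class.

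Suppose that $h_\theta$ has been chosen. Let $\eta$ be a child of $\theta$, with $|B/\eta|=j$. There are exactly $j!$ surjections $g$ onto members of $\K$ with kernel $\eta$, one for each bijection $B/\eta\to\{1,\dots,j\}$. Each is a lift of $h_\theta$ along a unique step, and the associated pairs (step, type) make up one equivalence class. Choose $h_\eta$ to realize the representative of this class. Starting from the root, this defines a coordinatization.

We show by induction on $N-|T_\theta|$ that the $t$-shape of $\theta$ is a function of the type of $h_\theta$, independently of $(\alg{B},\bar a)$. The kernel of every surjective lift of $h_\theta$ is a child of $\theta$. So the number of children belonging to a given class is the number of surjective lifts with pair in that class, divided by the corresponding $j!\le N!$. Its truncation at $t$ is thus determined by the type of $h_\theta$. For these children $\eta$, the class determines $p_\eta$ and the type of $h_\eta$, and hence, by induction, the $t$-shape of $\eta$. Summing over classes gives the claim.
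\end{proof}

\begin{lemma}\label{l:extend}
Given $k,t$, one can compute $u$ with the following property. If coordinatized pairs $(\alg{B},\bar a)$ and $(\alg{B}',\bar a')$, with tuples of length $k$, have the same $u$-shape, then for each $b\in B$ there is $b'\in B'$ such that $(\alg{B},\bar ab)$ and $(\alg{B}',\bar a'b')$ have the same $t$-shape.
\end{lemma}
\begin{proof}
Call $u$-shapes for $k$-tuples \emph{old} and $t$-shapes for $(k+1)$-tuples \emph{new}. Let $u=te$, where $e$ bounds the number of new shapes. We prove by induction on $N-|T_\theta|$ that if $\theta,\theta'$ have the same old shape, then any section over $\theta$ and its descendants is matched by one over $\theta'$ and its descendants giving the same new shape. The result then follows by Lemma~\ref{l:tree}.

Give $\theta'$ the value assigned to $\theta$, and group the children of both nodes by step and old shape. By induction, any new shape occurring in a group below $\theta$ can be realized at any member of the corresponding group below $\theta'$. It is compatible with the value at $\theta'$, because the steps agree.

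If the two groups have equal size, copy the new shapes along a bijection. Otherwise both have at least $te$ members, so some new shape occurs at least $t$ times in the first. Realize each new shape in the second group with its multiplicity in the first truncated at $t$. This uses at most $te$ children. Give all remaining children the frequently occurring shape.
\end{proof}

\begin{lemma}\label{l:toprofile}
Given $k,t$, one can compute $q$ such that coordinatized pairs $(\alg{B},\bar a)$ and $(\alg{B}',\bar a')$, with tuples of length $k$ and the same $q$-shape, have the same $t$-profile.
\end{lemma}
\begin{proof}
Regard the tree of $\alg{B}$ as a first-order structure with the parent function (fixing the root) and unary predicates recording $\alg{T}_\theta$, $p_\theta$, and $h_\theta(\bar a)$.

Let $h\colon\alg{B}\to\alg{T}\in\K$ be any homomorphism. By (D2), the nodes containing $\ker h$ form a rooted subtree $\tau$ with at most $N$ nodes. Their meet is $\ker h$, so by Lemma~\ref{l:tree}, $h$ factors through $\Gamma(\tau)$. Hence $h$ has a \emph{name} consisting of an $N$-tuple listing a rooted subtree $\tau$ and the table of a homomorphism $\Gamma(\tau)\to\alg{T}$. The table is a partial function on $\{1,\dots,N\}^N$, so it comes from a fixed finite set.

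Whether a tuple and a table form a name is a quantifier-free condition on the tuple. Moreover, $\alg{B}$ maps onto $\Gamma(\tau\cup\tau')$ for any two rooted subtrees $\tau,\tau'$. So, for named homomorphisms with given tables, each of the statements $g=h$, $pg=h$, $h[B]=S$, and $h(\bar a)=\bar s$ is a quantifier-free condition on the naming tuples, independent of $\alg{B}$.

Following the recursive definition of types, we see that ``$h$ has $t$-type $\sigma$'' is a first-order property of names. Each of the fewer than $N$ levels of the recursion quantifies over at most $t$ names at a time. So each $t$-profile is described by a sentence of quantifier rank at most $q=tN^2$.

Finally, trees of the same $q$-shape agree on such sentences. In the $q$-round game, the second player maintains an isomorphism between the rooted subtrees generated by the chosen nodes, matching only nodes of equal $q$-shape. Each round uses at most one new child of any node, so a matching child is always available.
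\end{proof}

Choosing the bounds of Lemmas~\ref{l:toprofile}, \ref{l:extend}, and~\ref{l:toshape} in this order, we obtain:

\begin{proposition}\label{p:backforth}
Given $k,t$, one can compute $t^+$ with the following property. If $(\alg{B},\bar a)$ and $(\alg{B}',\bar a')$, with tuples of length $k$, have the same $t^+$-profile, then for each $b\in B$ there is $b'\in B'$ such that $(\alg{B},\bar ab)$ and $(\alg{B}',\bar a'b')$ have the same $t$-profile.
\end{proposition}

\subsection{The Decision Procedure}

\begin{theorem}\label{t:decidable}
If $\V$ is arboreal, then $\Th(\F)$ and the theory of $\{\F_n\mid1\le n<\omega\}$ are decidable, uniformly in $\alg{A}$.
\end{theorem}
\begin{proof}
For each formula $\psi(v_1,\dots,v_k)$ we compute $t(\psi)$ such that, for $\bar a\in F_n^k$, the truth of $\psi(\bar a)$ \emph{in $\F$} depends only on the $t(\psi)$-profile of $(\F_n,\bar a)$. Atomic formulas and Boolean connectives are covered by Lemma~\ref{l:generator}(a).

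For $\psi=\exists y\,\chi$, let $t(\psi)$ be the number $t^+$ given by Proposition~\ref{p:backforth} for $k$ and $t(\chi)$. Suppose that $(\F_n,\bar a)$ and $(\F_{n'},\bar a')$ have the same $t^+$-profile, and that $\F\models\chi(\bar a,b)$ with $b\in F_{n+m}$. By Lemma~\ref{l:generator}(b), $(\F_{n+m},\bar a)$ and $(\F_{n'+m},\bar a')$ have the same $t^+$-profile. The proposition and the induction hypothesis give $b'\in F_{n'+m}$ with $\F\models\chi(\bar a',b')$, as required.

Moreover, the $t^+$-profiles of $(\F_{n+m},\bar a)$, for $m=0,1,\dots$, are obtained by iterating one function on a set of size at most $\nu=\nu(k,t^+)$. So each of them already occurs for some $m<\nu$. Applying the proposition once more,
\[
\F\models\exists y\,\chi(\bar a,y)\qquad\text{iff}\qquad\F\models\chi(\bar a,b)\ \text{ for some }b\in F_{n+\nu}.
\]
The algebra $\F_{n+\nu}$ is finite and computable from $\alg{A}$. Hence truth in $\F$ is decided by recursion on formulas, starting for sentences with $k=0$ and $n=1$.

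Similarly, Proposition~\ref{p:backforth} shows that the truth of a sentence \emph{in $\F_n$} depends only on the $t$-profile of $\F_n$, for a computable $t$. By Lemma~\ref{l:generator}(b), the sentence holds in all $\F_n$ iff it holds for $n\le\nu(0,t)$.
\end{proof}

Theorems~\ref{t:finiterank}, \ref{t:arithmetic}, and~\ref{t:decidable} now give the main result.

\begin{theorem}\label{t:main}
Let $\V$ be a finitely generated congruence distributive variety in a finite language, and let $\F$ be its free algebra on countably infinitely many generators. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\V$ is congruence permutable, and the congruences of each subdirectly irreducible member of $\V$ form a chain.
\item[{\rm (ii)}] $\Th(\F)$ is decidable.
\item[{\rm (iii)}] The theory of the class of finitely generated free algebras of $\V$ is decidable.
\end{itemize}
If these conditions fail, then $\Th(\F)$ is many-one equivalent to true arithmetic.
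\end{theorem}

Condition (i) can be checked effectively from a generating algebra $\alg{A}$, by inspecting $\F_3$ and $\mathbb{HS}(\alg{A})$. By Idziak's theorem~\cite{Idz89}, it is also equivalent to decidability of the theory of all finite members of $\V$.


\section{Algebras of Logic}\label{s:cases}

All the algebras in this section have lattice reducts, and so generate congruence distributive varieties.

\subsection{Lattices, Stone Algebras, and De~Morgan Algebras}

The universal theories of the free algebras in the case studies of~\cite{CM15} are finitely axiomatizable. Their elementary theories are not even arithmetically definable.

\begin{corollary}
$\Th(\F)$ is many-one equivalent to true arithmetic for every non-trivial finitely generated variety of lattices or bounded lattices, and for the varieties of Stone algebras, Kleene algebras, Kleene lattices, De~Morgan algebras, and De~Morgan lattices.
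\end{corollary}
\begin{proof}
None of these varieties is congruence permutable. For lattices, use the three-element chain. For Stone algebras, use the chain $0<a<b<1$ and the congruences collapsing $\{a,b\}$ and $\{b,1\}$, respectively. In the remaining cases, use the chain $0<a<b<c<1$ with its order-reversing involution, and the partitions $\{0,a\},\{b\},\{c,1\}$ and $\{0\},\{a,b,c\},\{1\}$.
\end{proof}

\subsection{Residuated Lattices and Modal Algebras}

Residuated lattices, Heyting algebras, and modal algebras are congruence permutable (see~\cite{GJKO07,BS81}). For their varieties, only the chain condition needs to be checked.

\begin{corollary}
Let $\V$ be generated by finitely many finite totally ordered residuated lattices, possibly with finitely many additional operations. Then $\Th(\F)$ is decidable. In particular, this holds for every finitely generated variety of G\"odel algebras, MV-algebras, BL-algebras, MTL-algebras, or Sugihara monoids.
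\end{corollary}
\begin{proof}
By J\'onsson's lemma, the subdirectly irreducible members of $\V$ are totally ordered. A congruence of a residuated lattice with unit $\mathrm{e}$ is determined by the set of elements $x\le\mathrm{e}$ congruent to $\mathrm{e}$ (see~\cite{GJKO07}). These sets are convex and contain $\mathrm{e}$, so in a totally ordered algebra they form a chain.
\end{proof}

Recall that an intermediate or normal modal logic is \emph{tabular} if its variety is finitely generated. Its Lindenbaum algebra on countably infinitely many variables is the free algebra $\F$ of that variety.

\begin{corollary}\mbox{}
\begin{itemize}
\item[{\rm (a)}] The Lindenbaum algebra of a tabular intermediate logic has a decidable theory iff the logic contains $(p\to q)\vee(q\to p)$.
\item[{\rm (b)}] The Lindenbaum algebra of a tabular normal modal logic has a decidable theory iff, in each finite rooted frame of the logic, any two points are comparable under the reflexive transitive closure of the accessibility relation.
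\end{itemize}
In all other cases the theory is many-one equivalent to true arithmetic.
\end{corollary}
\begin{proof}
In both settings, the finite subdirectly irreducible algebras correspond to finite rooted frames, and their congruences correspond to the subsets closed under accessibility. These subsets form a chain iff any two points are comparable in the stated sense. For a rooted poset, this is equivalent to validity of $(p\to q)\vee(q\to p)$.
\end{proof}

We remark finally that congruence distributivity cannot simply be omitted from Theorem~\ref{t:main}. The variety of semilattices is not congruence permutable. Yet its countably generated free algebra consists of the non-empty finite subsets of $\omega$ under union, and so has a decidable theory, by decidability of the weak monadic second-order theory of an infinite set.


\end{document}
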